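\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ri}{\mathsf{right}}
\newcommand{\disj}{\prec_{\mathsf{disj}}}
\newcommand{\MCG}{\mathcal{MCG}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tb}{\mathrm{tb}}

\title[Twist left-veering open books and overtwisted disks]{Twist left-veering open books and overtwisted disks: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ito and Kawamuro showed that an $(N,k)$-twist left-veering closed braid gives rise to an overtwisted disk meeting the binding in $N$ points and the braid in $k$ points. We give a short proof that writes down the disk together with its Legendrian boundary, using neither open book foliations nor characteristic foliations.
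\end{abstract}

\maketitle

\section{Introduction}

An \emph{open book} $(S,\phi)$ consists of a compact oriented surface $S$ with non-empty boundary and a mapping class $\phi\in\MCG(S)$. By work of Thurston and Winkelnkemper \cite{TW} and Giroux \cite{Giroux}, it determines a closed contact 3-manifold $(M,\xi)$ in which the binding $B$ is a transverse link.

Other transverse links fit into the same framework, since each of them can be represented by a closed braid $L$ \cite{Ben,Pav}. The braid punctures the page in a finite set $P$, and is recorded by its \emph{distinguished monodromy} $\phi_L\in\MCG(S,P)$.

One would like to see from these mapping classes that $\xi$ is overtwisted, or that $L$ is \emph{loose}, meaning that it misses some overtwisted disk. Several criteria do this by comparing arcs in $S$ with their images.

In \cite{Goodman} Goodman obtained overtwistedness from a single \emph{sobering arc}. In \cite{Wand} Wand obtained it from an \emph{overtwisted region}, a polygon cut out by a system of arcs and its image. In \cite{HKM} Honda, Kazez and Mati\'c showed that it suffices for $\phi$ to send one arc to its left, and in \cite{IK-qveer} Ito and Kawamuro found the counterpart of this condition for closed braids.

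In \cite{IK-twist} Ito and Kawamuro combined these ideas in the notion of an \emph{$(N,k)$-twist left-veering} mapping class. Roughly, $N$ arcs and their images cut out a $2N$-gon with $k$ punctures, and after the images are rerouted across this polygon, a sequence of disjoint steps to the right leads back to the original arcs (Definition~\ref{def:tlv}). Their main theorem is the following.

\medskip
\noindent{\bf Theorem~\ref{thm:main}} (\cite[Theorem 4.1]{IK-twist}){\bf .}
{\em Consider an open book $(S,\phi)$ with binding $B$ and a closed braid $L$.
\begin{enumerate}
\item If $\phi$ is $N$-twist left-veering, then $(M,\xi)$ contains an overtwisted disk meeting $B$ in exactly $N$ points.
\item If $\phi_L$ is $(N,k)$-twist left-veering, then $(M,\xi)$ contains an overtwisted disk meeting $B$ in exactly $N$ points and $L$ in exactly $k$ points. When $k=0$ the braid $L$ is therefore loose.
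\end{enumerate}}
\medskip

The proof in \cite{IK-twist} rests on the theory of open book foliations \cite{IK-obf}. It treats three cases, and in each it produces a \emph{transverse overtwisted disk} from a movie presentation. That disk has transverse boundary and extra intersections with $B$, so it must still be converted into an overtwisted disk. The conversion is quoted from \cite{IK-cover,IK-qveer}. It realizes the open book foliation as a characteristic foliation \cite[Theorem 2.21]{IK-obf}, moves the binding off the singular points, and applies Giroux's elimination lemma.

In this paper we construct the overtwisted disk itself, for all $(N,k)$ at once. Consider a plane field that is contact near $B$ and tangent to the pages elsewhere. Two disjoint arcs with a common base point span a thin triangle in the page. If the second arc is to the right of the first, then the third side of the triangle lifts to a curve tangent to the plane field that \emph{climbs} through the pages. Hence the lifted triangles can be stacked, and with the $2N$-gon and $N$ meridian disks they form an embedded disk. A one-line perturbation makes the plane field contact and keeps the boundary Legendrian. Near its boundary the disk is a graph over the page, so $\tb=0$. Figure~\ref{fig:compare} compares the two proofs.

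\begin{figure}[h]
\centering
\small
\begin{tabular}{|l|c|c|}\hline
 & \emph{proof in \cite{IK-twist}} & \emph{this paper}\\ \hline
cases & $(1,0)$; \ $(1,k)$ with $k>0$; \ $N\geq2$ & one\\ \hline
disk described by & movie of an open book foliation & formula (\ref{eq:Q})\\ \hline
its boundary & transverse & Legendrian\\ \hline
contact structure from & \cite[Theorem 2.21]{IK-obf} & formula (\ref{eq:alpha})\\ \hline
conversion of the disk & moving $B$, Giroux elimination & not needed\\ \hline
\end{tabular}
\caption{The two proofs of Theorem~\ref{thm:main}.}
\label{fig:compare}
\end{figure}

Several ingredients come from earlier work. Placing a sequence of arcs in successive pages is the idea of Ito and Kawamuro \cite{IK-vis,IK-twist}, and topologically our disk is the inner part of theirs. Building a disk from a polygon in a page, and allowing a trivial bigon when $N=1$, follows Wand \cite{Wand}. The plane field is a confoliation in the sense of Eliashberg and Thurston \cite{ET}. Its perturbation is that of \cite{TW} with an exact correction term, which serves as an elementary substitute for Legendrian realization \cite{Honda}. Related descriptions of Legendrian curves in open books appear in \cite{GL,Hayden}.

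The closest construction we know is due to Brand, Gay and Licata \cite{BGL}. They read off an overtwisted disk from a left-veering handle in a Morse diagram, a configuration that comes from negative stabilization; see also \cite{BO}. Feller, Lewark and Orbegozo Rodriguez \cite{FLO} reprove the criterion of \cite{HKM} by reducing it to Goodman's. Park \cite{Park} treats some immersed polygons, again with transverse overtwisted disks and elimination.

Section~\ref{sec:prelim} fixes conventions and recalls the definitions. Section~\ref{sec:leg} constructs the contact form, and Section~\ref{sec:disk} constructs the disk and proves Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Closed braids and adapted contact forms}\label{sec:model}

Let $\varphi$ be any representative of $\phi_L\in\MCG(S,P)$ that is the identity near $\partial S$. We allow $L=P=\emptyset$, in which case $\phi_L=\phi$. Enlarge $S$ to $\widehat S$ by attaching a collar $\partial S\times[0,1]$ with coordinates $(x,r)$ along $r=1$. The coordinate $x$ increases along the oriented boundary, so $dx\wedge dr$ is the orientation of $\widehat S$. We let these coordinates extend slightly into $S$, and extend $\varphi$ over the collar by the identity. Then
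\[
M=\widehat S\times[0,1]/\sim,\qquad (y,1)\sim(\varphi(y),0),\qquad (y,t)\sim(y,t')\ \text{ for } y\in\partial\widehat S,
\]
with $B=\{r=0\}$ and $L=P\times[0,1]/\sim$; see \cite[Section 2]{IK-qveer}. The pages are the level sets of $t$, and $M$ has the product orientation. The set $V=\{r<1\}$ is a union of open solid tori, and $(r,2\pi t)$ are polar coordinates on their meridian disks.

We call a 1-form $\alpha$ on $M$ \emph{adapted} if
\[
\alpha\wedge d\alpha>0 \text{ on } M,\qquad dt\wedge d\alpha>0\text{ on } M\setminus B,\qquad \alpha>0 \text{ along } B\cup L .
\]
The contact structure $\xi$, with its transverse links $B$ and $L$, is the kernel of an adapted form. It is well known that the choice of form does not matter. For completeness we recall Giroux's argument \cite{Giroux}, keeping track of $L$.

\begin{lemma}\label{lem:unique}
If $\alpha$ and $\alpha'$ are adapted, then some contactomorphism $(M,\ker\alpha)\to(M,\ker\alpha')$ preserves $B$ and $L$.
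\end{lemma}

\begin{proof}
Take $\rho\in(0,1)$ such that $\alpha(\partial_x)$ and $\alpha'(\partial_x)$ are positive on $\{r\leq\rho\}$. Let $\eta=g(r)\,dt$, where $g$ is non-decreasing, equals $r^2$ near $B$ and equals $1$ outside $\{r\leq \rho\}$. For a convex combination $\beta$ of $\alpha$ and $\alpha'$,
\[
(\beta+C\eta)\wedge d(\beta+C\eta)=\beta\wedge d\beta+C(\eta\wedge d\beta+\beta\wedge d\eta).
\]
Both terms in the last bracket are non-negative. The first is positive off $B$ and the second is positive on $B$. So for large $C$ the broken line through $\alpha$, $\alpha+C\eta$, $\alpha'+C\eta$, $\alpha'$ consists of contact forms that are positive along $B\cup L$. By Gray's theorem \cite[Theorem 2.2.2]{Geiges} this path of contact structures is induced by an isotopy $\psi_s$ of $M$. The links $\psi_s^{-1}(B\cup L)$ are transverse to $\ker\alpha$, and an isotopy of transverse links extends to a contact isotopy $\theta_s$ \cite[Theorem 2.6.12]{Geiges}. Take $\psi_1\circ\theta_1$.
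\end{proof}

An \emph{overtwisted disk} is a smoothly embedded disk with Legendrian boundary $K$ such that $\tb(K)=0$. This is the definition of Baker and Onaran \cite[Section 3.1]{BO}, whose depth invariant is estimated in \cite{IK-twist} by means of Theorem~\ref{thm:main}. Twisting a thin collar of $K$ makes such a disk tangent to $\xi$ along $K$, without changing its intersections with a link disjoint from $K$.

\subsection{Arc systems and twist left-veering}

The definitions in this subsection are from \cite[Section 3]{IK-twist}. Fix a set $\B=\{v_1,\dots,v_N\}$ of $N$ points of $\partial S$, with indices read modulo $N$. An \emph{$N$-arc system} $\Gamma=(\gamma_1,\dots,\gamma_N)$ consists of disjoint properly embedded oriented arcs in $S\setminus P$, with $\gamma_i$ running from $v_i$ to another point of $\partial S$. Arc systems are considered up to isotopy fixing $\partial S\cup P$.

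\begin{definition}[Strong right-veering ordering]
Write $\Gamma\disj\Gamma'$ if $\Gamma\cap\Gamma'=\B$ and each $\gamma_i'$ leaves $v_i$ to the right of $\gamma_i$. Write $\Gamma\ll_\ri\Gamma'$ if $\Gamma\neq\Gamma'$ and there is a chain $\Gamma=\Gamma_0\disj\Gamma_1\disj\cdots\disj\Gamma_n=\Gamma'$.
\end{definition}

\begin{definition}[Boundary based region and left twist]
Put $\Gamma$ and $\Gamma'=\phi_L(\Gamma)$ in minimal position. A \emph{boundary based region} is an embedded $2N$-gon $R\subset S$ whose interior misses $\Gamma'$ and whose oriented boundary, for a suitable numbering of the arcs, is
\[
e_1'\,e_2^{-1}\,e_2'\,e_3^{-1}\cdots e_N'\,e_1^{-1}.
\]
Here $e_i\subset\gamma_i$ and $e_i'\subset\gamma_i'$ are initial segments, and $e_i'$ and $e_{i+1}$ end at a common corner $q_i\notin\B$. Let $\tau_i$ be the part of $\gamma_i'$ after $q_i$, so that $\gamma_i'=e_i'\tau_i$. The \emph{left twist} $\phi_L^{tw}(\Gamma)$ is the arc system whose $i$-th arc is $e_i\tau_{i-1}$. See Figure~\ref{fig:pieces} (i).
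\end{definition}

The system $\Gamma'$ is embedded, and it cannot cross a side $e_l$ without entering the interior of $R$. Hence
\begin{equation}\label{eq:tails}
\text{the arcs $\tau_i$ are pairwise disjoint and $\tau_i\cap R=\{q_i\}$.}
\end{equation}

\begin{definition}[Twist left-veering]\label{def:tlv}
The class $\phi_L$ is \emph{$(N,k)$-twist left-veering} if some $N$-arc system $\Gamma$ has a boundary based region containing exactly $k$ points of $P$ and satisfies $\phi_L^{tw}(\Gamma)\ll_\ri\Gamma$. For $(N,k)=(1,0)$ the requirement is instead that $\phi_L(\gamma)\ll_\ri\gamma$ for some arc $\gamma$. The class is \emph{$N$-twist left-veering} if this holds for some $k$.
\end{definition}

\begin{remark}\label{rem:conventions}
Two special situations reduce to the general one.

(a) When $(N,k)=(1,0)$, let $R$ be a thin unpunctured bigon on the left of a short initial segment $e_1'$ of $\phi_L(\gamma)$, and let $e_1$ be its other side. Then (\ref{eq:tails}) holds, and $\phi_L^{tw}(\gamma):=e_1\tau_1$ is isotopic to $\phi_L(\gamma)$. The proof below does not use that $e_i$ lies on $\gamma_i$, so it covers this case too.

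(b) The proof in \cite{IK-twist} also lets some arcs stay unchanged during a step of the chain from $\phi_L^{tw}(\Gamma)$ to $\Gamma$. No arc stays unchanged throughout, since for $N\geq2$ its terminal point has to move. So each run of equal arcs can be replaced by close parallel copies, each to the right of the one before, without altering the ends of the chain. This gives a chain in the above sense.
\end{remark}

\section{Legendrian knots from a confoliation}\label{sec:leg}

Let $f(r)$ be a smooth non-decreasing function with $f=r^2$ near $0$ and $f=1$ for $r\geq\frac12$. Let $h(r)=a\,e^{1/(r^2-1)}$ for $r<1$, where the constant $a>0$ will be chosen later. Setting $f=1$ and $h=0$ outside $V$, we get a smooth 1-form
\[
\omega=f\,dt+h\,dx
\]
on $M$. Outside $V$ it equals $dt$. In $V$ we have
\[
\omega\wedge d\omega=(f'h-fh')\,dx\wedge dr\wedge dt,\qquad dt\wedge d\omega=-h'\,dx\wedge dr\wedge dt .
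\]
Both forms are positive on $V\setminus B$. The first is also positive on $B$, because $(f'h-fh')/r\to2h(0)$ as $r\to0$.

\begin{lemma}\label{lem:leg}
Let $K\subset M\setminus B$ be a smooth knot that is tangent to $\ker\omega$ and meets $V$. Then $K$ is Legendrian for an adapted form $\alpha$ with $\alpha(\partial_t)>0$ along $K$.
\end{lemma}

\begin{proof}
Take a 1-form $\lambda$ on $M\setminus B$ with $dt\wedge d\lambda>0$, for example the contact form of \cite{TW}. Take a smooth function $\kappa$ on $M$ that equals $1$ near $M\setminus V$, and vanishes near $B$ and near one point of $K\cap V$. Then $K\cap\operatorname{supp}\kappa$ lies in a compact arc $J\subset K$. Every 1-form on an arc is exact, so there is a smooth function $F$ on $M$ with $dF=\lambda$ on $TJ$. The form
\begin{equation}\label{eq:alpha}
\alpha=\omega+\varepsilon\,\kappa\,(\lambda-dF)
\end{equation}
vanishes on $TK$. For small $\varepsilon>0$ it is positive along $B\cup L$ and satisfies $\alpha(\partial_t)>0$ along $K$, because $\omega$ has these properties.

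It remains to check that $\alpha\wedge d\alpha$ and $dt\wedge d\alpha$ are positive. Off $\operatorname{supp}\kappa$ we are in $V$ and $\alpha=\omega$, so this was done above. On the compact set $\operatorname{supp}\kappa\subset M\setminus B$, expand either 3-form in powers of $\varepsilon$. The constant term is positive in $V$ and zero on $M\setminus V$. On $M\setminus V$ the coefficient of $\varepsilon$ is $dt\wedge d\lambda>0$. By compactness both forms are positive for small $\varepsilon$.
\end{proof}

\section{Construction of the overtwisted disk}\label{sec:disk}

\begin{theorem}\label{thm:main}
Consider an open book $(S,\phi)$ with binding $B$ and a closed braid $L$.
\begin{enumerate}
\item If $\phi$ is $N$-twist left-veering, then $(M,\xi)$ contains an overtwisted disk meeting $B$ in exactly $N$ points.
\item If $\phi_L$ is $(N,k)$-twist left-veering, then $(M,\xi)$ contains an overtwisted disk meeting $B$ in exactly $N$ points and $L$ in exactly $k$ points. When $k=0$ the braid $L$ is therefore loose.
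\end{enumerate}
\end{theorem}

The relation $\disj$ enters the proof in two ways. Disjointness makes the triangles of Figure~\ref{fig:pieces} (ii) embedded and disjoint, and moving to the right makes their lifts climb.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.95,>=stealth,font=\small]
\begin{scope}
\node at (-2.5,4.2) {(i)};
\fill[gray!25] (0,0)--(1,1.5)--(0,3)--(-1,1.5)--cycle;
\draw[gray,very thick] (-0.9,0)--(0.9,0);
\draw[gray,very thick] (-0.9,3)--(0.9,3);
\draw[thick,->] (0,0)--(1.7,2.55);
\draw[thick,->] (0,3)--(-1.7,0.45);
\draw (0,0)--(-1,1.5);
\draw (0,3)--(1,1.5);
\fill (0,0) circle (2pt);
\fill (0,3) circle (2pt);
\draw[fill=white] (1,1.5) circle (2pt);
\draw[fill=white] (-1,1.5) circle (2pt);
\node[below] at (0,0) {$v_1$};
\node[above] at (0,3) {$v_2$};
\node at (1.35,1.4) {$q_1$};
\node at (-1.35,1.6) {$q_2$};
\node at (0,1.5) {$R$};
\node at (0.8,0.65) {$e_1'$};
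\node at (-0.75,0.6) {$e_1$};
\node at (0.75,2.4) {$e_2$};
\node at (-0.8,2.35) {$e_2'$};
\node at (1.85,2.2) {$\tau_1$};
\node at (-1.85,0.8) {$\tau_2$};
\end{scope}
\begin{scope}[xshift=6.8cm]
\node at (-3.2,4.2) {(ii)};
\fill[gray!25] (0,0) .. controls (-0.8,0.8) and (-1.6,1.8) .. (-1.6,3) -- (-1.6,3.7)
 .. controls (-1.467,3.7) and (-1.333,3.467) .. (-1.2,3)
 .. controls (-1,2.3) and (-0.35,0.9) .. (0,0.9)
 .. controls (0.35,0.9) and (1,2.3) .. (1.2,3)
 .. controls (1.333,3.467) and (1.467,3.7) .. (1.6,3.7) -- (1.6,3)
 .. controls (1.6,1.8) and (0.8,0.8) .. (0,0);
\draw[gray,very thick] (-2.5,0)--(2.5,0);
\draw[gray,very thick] (-2.5,3)--(2.5,3);
\draw[gray] (-2.5,4.4)--(2.5,4.4);
\draw (0,0) .. controls (-0.8,0.8) and (-1.6,1.8) .. (-1.6,3) -- (-1.6,3.7);
\draw (0,0) .. controls (0.8,0.8) and (1.6,1.8) .. (1.6,3) -- (1.6,3.7);
\draw[very thick] (-1.6,3.7) .. controls (-1.467,3.7) and (-1.333,3.467) .. (-1.2,3)
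 .. controls (-1,2.3) and (-0.35,0.9) .. (0,0.9)
 .. controls (0.35,0.9) and (1,2.3) .. (1.2,3)
 .. controls (1.333,3.467) and (1.467,3.7) .. (1.6,3.7);
\draw[dashed] (-1.6,3.7) .. controls (-1.733,3.7) and (-1.867,3.467) .. (-2,3);
\draw[dashed] (1.6,3.7) .. controls (1.733,3.7) and (1.867,3.467) .. (2,3);
\draw[->] (0.4,4.1)--(-0.4,4.1);
\node at (0,3.88) {$x$};
\fill (0,0) circle (2pt);
\node[below] at (0,0) {$v_i$};
\node at (0,0.55) {$T_i^j$};
\node at (-0.5,2.1) {$c$};
\node at (-1.65,1.25) {$\gamma_i^{j-1}$};
\node at (1.5,1.25) {$\gamma_i^{j}$};
\node[right] at (2.5,0) {$r=1$};
\node[right] at (2.5,3) {$r=1$};
\node[right] at (2.5,3.7) {$r=\frac12$};
\node[right] at (2.5,4.4) {$r=0$};
\end{scope}
\end{tikzpicture}
\caption{(i) The region $R$ for $N=2$. (ii) A triangle $T_i^j\subset\widehat S$.}
\label{fig:pieces}
\end{figure}

\begin{proof}
It is enough to prove (2), as we allow $L$ to be empty. Let $\Gamma'=\phi_L(\Gamma)$ and $R$ be as in Definition~\ref{def:tlv} or Remark~\ref{rem:conventions} (a), and take a chain
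\[
\phi_L^{tw}(\Gamma)=\Gamma_0\disj\Gamma_1\disj\cdots\disj\Gamma_n=\Gamma,\qquad \Gamma_j=(\gamma_1^j,\dots,\gamma_N^j).
\]
Starting from $\gamma_i^0=e_i\tau_{i-1}$, choose representatives one after another so that $\Gamma_{j-1}\cap\Gamma_j=\B$. The arcs $\gamma_i^0,\dots,\gamma_i^n$ leave $v_i$ in this order from left to right, and $\gamma_i'$ also leaves to the right of $\gamma_i^0$. So after an adjustment near $\partial S$, the arcs $\gamma_i^n$ and $\gamma_i'$ agree near $v_i$, and $x$ is constant on every arc near its terminal point. Now $\Gamma_n$ and $\Gamma'$ agree near $\partial S$, and we choose the representative $\varphi$ in Section~\ref{sec:model} so that $\varphi(\Gamma_n)=\Gamma'$.

Prolong every arc past its terminal point $(x_0,1)$ along $x=x_0$ to the point $(x_0,\frac12)$, which we call its \emph{tip}. The prolonged arcs, including the $\tau_i$, keep their names.

\medskip
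\noindent(Step 1): \emph{Triangles.}
Fix a small $\delta>0$. Through each tip $(x_0,\frac12)$ draw the parabola
\[
\sigma\longmapsto (x,r)=\bigl(x_0-\delta\sigma,\ \tfrac12(1+\sigma^2)\bigr),\qquad -1\leq\sigma\leq1 .
\]
An arc reaches its tip in the direction $-\partial_r$, so its right side there is $x<x_0$. Thus the half $\sigma\leq0$ of the parabola is on the left of the arc and the half $\sigma\geq0$ is on its right.

For $1\leq i\leq N$ and $1\leq j\leq n$, the union $\gamma_i^{j-1}\cup\gamma_i^j$ is an embedded arc with a corner at $v_i$. Since $\gamma_i^j$ leaves to the right of $\gamma_i^{j-1}$, the right side of $\gamma_i^{j-1}$ and the left side of $\gamma_i^j$ are the same side of this arc. On that side draw a smooth arc $c=c_i^j$ from the tip of $\gamma_i^{j-1}$ to the tip of $\gamma_i^j$. It begins with the right half of the first parabola, runs in $S$ closely parallel to $\gamma_i^{j-1}\cup\gamma_i^j$, and ends with the left half of the second parabola.

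The arcs $\gamma_i^{j-1}$, $c$ and $\gamma_i^j$ bound a thin embedded triangle $T_i^j\subset\widehat S$. We take the triangles so thin that they miss $P$, that $T_i^j$ meets the segments $\B\times[0,1]$ of the collar only in $v_i$, and that $T_1^j,\dots,T_N^j$ are pairwise disjoint for each $j$.

\medskip
\noindent(Step 2): \emph{Lifting the triangles.}
The integral of $-h\,dx$ over either half of any parabola is the positive number $\delta\int_0^1h\bigl(\frac12(1+\sigma^2)\bigr)\,d\sigma$. Choose the constant $a$ in $h$ so that this number is $\frac1{2n}$.

Identify $T_i^j$, piecewise smoothly, with a Euclidean triangle having $v_i$ at the origin, and parametrize the opposite side as $c(s)$, $0\leq s\leq1$. Put
\[
z(s)=\frac{j-1}{n}-\int_{c|_{[0,s]}}h\,dx .
\]
Then $z(0)=\frac{j-1}n$ and $z(1)=\frac jn$, and $z(s)$ lies strictly between these values for $0<s<1$. Since $f=1$ along $c$, the arc $K_i^j=\{(c(s),z(s))\}$ is tangent to $\ker\omega$. Define
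\begin{equation}\label{eq:Q}
Q_i^j=\Bigl\{\Bigl(u\,c(s),\ \ u\,z(s)+(1-u)\,\frac{j-1+s}{n}\Bigr)\ \Big|\ 0\leq u,s\leq1\Bigr\}\ \subset\ T_i^j\times\Bigl[\frac{j-1}n,\frac jn\Bigr].
\end{equation}
This is an embedded square. Its bottom side is $\gamma_i^{j-1}\times\{\frac{j-1}n\}$, its top side is $\gamma_i^j\times\{\frac jn\}$, and its other two sides are $\{v_i\}\times[\frac{j-1}n,\frac jn]$ and $K_i^j$. It meets the levels $t=\frac{j-1}n$ and $t=\frac jn$ only in its bottom and top sides. Over $T_i^j\setminus\{v_i\}$ it is the graph of a continuous function.

It follows that the stacks $Q_i=Q_i^1\cup\dots\cup Q_i^n$ are pairwise disjoint embedded squares in $\widehat S\times[0,1]$. We write $K_i=K_i^1\cup\dots\cup K_i^n$.

\medskip
\noindent(Step 3): \emph{The disk.}
Let $E_i\subset\overline V$ be the meridian disk $\{x=x(v_i)\}$, which is bounded by the circle $m_i=\{v_i\}\times[0,1]/\sim$. Place $R$ in the page $t=0$ and set
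\[
D=R\cup\bigcup_{i=1}^N(Q_i\cup E_i)\ \subset M .
\]
In the page $t=0$, the bottom of $Q_i$ is $e_i\tau_{i-1}$ and its top is $\varphi(\gamma_i^n)=e_i'\tau_i$. By (\ref{eq:tails}) and Steps 1 and 2, $D$ is an embedded cell complex. It has $3N$ vertices, namely the $v_i$, the $q_i$ and the tips of the $\tau_i$. It has $5N$ edges $e_i,e_i',\tau_i,m_i,K_i$, and $2N+1$ faces, attached by
\[
\partial R=\prod_{i=1}^N e_i'\,e_{i+1}^{-1},\qquad
\partial Q_i=e_i\,\tau_{i-1}\,K_i\,\tau_i^{-1}\,(e_i')^{-1}\,m_i^{-1},\qquad
\partial E_i=m_i .
\]
Each $K_i$ occurs once in these words and every other edge occurs twice. The faces around $v_i$ form the single cycle $R,Q_i,E_i,Q_i$, and those around $q_i$ form the single cycle $R,Q_i,Q_{i+1}$. At the tip of $\tau_i$, the corners of $Q_i$ and $Q_{i+1}$ form a half-disk. So $D$ is a connected surface with boundary $K=K_1\cup\dots\cup K_N$. Its Euler characteristic is $3N-5N+(2N+1)=1$, so it is a disk.

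The binding meets $D$ only at the centers of $E_1,\dots,E_N$. Since the triangles miss $P$, the braid meets $D$ only at the $k$ punctures of $R$. All these intersections are transverse and occur at smooth interior points of faces. Rounding the creases of $D$ while fixing $K$ therefore gives a smooth disk with the same intersections.

\medskip
\noindent(Step 4): \emph{The framing.}
Consecutive arcs $K_i^j$ of $K$ meet over a tip, where together they form the lift of one parabola tangent to $\ker\omega$. This is also true at $t=0$, since $\varphi$ is the identity on the collar. So $K$ is a smooth knot in $M\setminus B$ that is tangent to $\ker\omega$ and meets $V$. By Lemma~\ref{lem:leg} it is Legendrian for an adapted form $\alpha$, and $\partial_t$ is transverse to $\ker\alpha$ along $K$. Hence $\tb(K)$ is the intersection number of $D$ with a small push-off $K^+$ of $K$ along the flow of $\partial_t$.

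We compute this number before rounding. Near each point of $K$ the disk $D$ is a graph over a subset of the page. Away from the tips this was noted in Step 2, and at a tip the two triangles involved lie on opposite sides of their common edge. A small translation in $t$ moves a graph off itself, so $K^+\cap D=\emptyset$ and $\tb(K)=0$.

Thus the rounded disk is an overtwisted disk for $\ker\alpha$ that meets $B$ in $N$ points and $L$ in $k$ points. By Lemma~\ref{lem:unique} such a disk exists for every adapted form.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} K. L. Baker and S. Onaran, \emph{Nonlooseness of nonloose knots}, Algebr. Geom. Topol. 15 (2015), 1031--1066.

\bibitem{Ben} D. Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque 107--108 (1983), 87--161.

\bibitem{BGL} J. Brand, D. Gay and J. Licata, \emph{Morse diagrams, Murasugi sums, and the mapping class group}, arXiv:2604.00448.

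\bibitem{ET} Y. Eliashberg and W. Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem{FLO} P. Feller, L. Lewark and M. Orbegozo Rodriguez, \emph{Monodromies of surfaces in 3-manifolds, right-veeringness, and primeness of links}, arXiv:2509.09615.

\bibitem{GL} D. Gay and J. Licata, \emph{Morse structures on open books}, Trans. Amer. Math. Soc. 370 (2018), 3771--3802.

\bibitem{Geiges} H. Geiges, \emph{An introduction to contact topology}, Cambridge Studies in Advanced Mathematics 109, Cambridge University Press, 2008.

\bibitem{Giroux} E. Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures}, Proceedings of the International Congress of Mathematicians, Vol. II (Beijing, 2002), 405--414.

\bibitem{Goodman} N. Goodman, \emph{Overtwisted open books from sobering arcs}, Algebr. Geom. Topol. 5 (2005), 1173--1195.

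\bibitem{Hayden} K. Hayden, \emph{Legendrian ribbons and strongly quasipositive links in an open book}, arXiv:1710.06036.

\bibitem{Honda} K. Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007), 427--449.

\bibitem{IK-obf} T. Ito and K. Kawamuro, \emph{Open book foliation}, Geom. Topol. 18 (2014), 1581--1634.

\bibitem{IK-vis} T. Ito and K. Kawamuro, \emph{Visualizing overtwisted discs in open books}, Publ. Res. Inst. Math. Sci. 50 (2014), 169--180.

\bibitem{IK-cover} T. Ito and K. Kawamuro, \emph{Coverings of open books}, Advances in the Mathematical Sciences, Association for Women in Mathematics Series, Springer, 2016, 139--154.

\bibitem{IK-qveer} T. Ito and K. Kawamuro, \emph{Quasi-right-veering braids and nonloose links}, Algebr. Geom. Topol. 19 (2019), 2989--3032.

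\bibitem{IK-twist} T. Ito and K. Kawamuro, \emph{Twist left-veering open books, overtwistedness, looseness and virtual looseness}, arXiv:1909.05993.

\bibitem{Park} H. Park, \emph{Open book decompositions with page a four-punctured sphere}, arXiv:2601.11871.

\bibitem{Pav} E. Pavelescu, \emph{Braiding knots in contact 3-manifolds}, Pacific J. Math. 253 (2011), 475--487.

\bibitem{TW} W. Thurston and H. Winkelnkemper, \emph{On the existence of contact forms}, Proc. Amer. Math. Soc. 52 (1975), 345--347.

\bibitem{Wand} A. Wand, \emph{Tightness is preserved by Legendrian surgery}, Ann. of Math. (2) 182 (2015), 723--738.

\end{thebibliography}

\end{document}
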